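\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spec}{\mathrm{Spec}}

\title{Spectral Radii of Universal Covers via a Rank-Two Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the variational formula of Garza-Vargas and Kulkarni for the right edge of the spectrum of a periodic Jacobi matrix on a tree. One inequality follows by applying AM--GM to each edge. The other is read off from one entry of the commutator of the resolvent with the projection onto one side of an edge. Neither free probability nor the Green functions of subtrees are needed.

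The same two steps also prove Aomoto's equations and Lehner's norm formula, which were the inputs to the original proof.
\end{abstract}

\section{Introduction}

Let $\G$ be a finite connected graph with vertex set $[n]$, in which loops and parallel edges may occur. We use the notation of \cite{GVK}. Thus a directed edge $f$ runs from $\sigma(f)$ to $\tau(f)$ and has reversal $\check f$, the set of edges leaving a vertex $i$ is $\sigma(i)$, and $\deg(i):=|\sigma(i)|$. We fix real \emph{edge weights} $a_f=a_{\check f}$ and a real \emph{vertex potential} $b_1,\dots,b_n$.

\paragraph{Periodic Jacobi Matrices.} Let $\T$ be the universal covering tree of $\G$, with covering map $\Xi:\T\to\G$. Each vertex $u$ of $\T$ receives the potential $b_u$ of the vertex below it, and each edge $uv$ receives the weight $a_{uv}$ of the edge below it. These coefficients define a bounded self-adjoint operator on $\ell^2(V(\T))$,
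\[
(A_\T\xi)(u):=b_u\xi(u)+\sum_{v\sim u}a_{uv}\xi(v).
\]
We are interested in the right edge of its spectrum, $\rho_r(A_\T):=\max\Spec(A_\T)$. Using freeness with amalgamation, Garza-Vargas and Kulkarni \cite[Theorem 1.1]{GVK} expressed this number as the value of an optimization problem in $n$ real variables. Our purpose is to prove their theorem directly, in about a page.

\subsection{Results}

For $y=(y_1,\dots,y_n)\in(0,\infty)^n$ and $i\in[n]$, put
\begin{equation}\label{eq:g}
g_i(y):=b_i+\frac{1}{2y_i}\bigg(2-\deg(i)+\sum_{f\in\sigma(i)}\big(1+4a_f^2y_{\sigma(f)}y_{\tau(f)}\big)^{1/2}\bigg).
\end{equation}

\begin{theorem}[Garza-Vargas and Kulkarni]\label{thm:main}
For all $\G$, $a$ and $b$ as above,
\[
\rho_r(A_\T)=\inf_{y_1,\dots,y_n>0}\ \max_{i\in[n]}\ g_i(y).
\]
The infimum does not change if it is taken only over those $y$ with $g_1(y)=\dots=g_n(y)$.
\end{theorem}

Our proof makes no further assumption. Weights may be negative or zero, and $\G$ may have leaves, loops and any number of cycles. As noted in \cite{GVK}, the theorem applied to $-A_\T$ gives the left edge of the spectrum, and so it determines the spectral radius.

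\subsection{Structure of the Paper}

Section \ref{sec:related} compares our argument with earlier ones and records the origin of its ingredients. Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:main}. Section \ref{sec:more}, which that proof does not use, applies the method to the results of Aomoto and Lehner. Section \ref{sec:future} poses a question.

\subsection{Definitions and Conventions}\label{sec:conv}

An ordinary loop at $i$ contributes two elements to $\sigma(i)$. We also admit half-loops, that is, edges with $\check f=f$, which contribute one. We need only two properties of the tree $\T$.
\begin{enumerate}[(1)]
\item \emph{Local bijectivity.} The map $\Xi$ is onto, and it sends the edges leaving a vertex $u$ bijectively to $\sigma(\Xi(u))$.
\item \emph{Periodicity.} If $\Xi(u)=\Xi(u')$, then some automorphism of $\T$ that preserves $a$ and $b$ takes $u$ to $u'$.
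\end{enumerate}
The first is the definition of a covering. For the second, work outward from $u$ and $u'$, matching at each stage the edges that lie over the same edge of $\G$.

The entries of an operator $R$ on $\ell^2(V(\T))$ are written $R_{uv}:=\langle\delta_u,R\delta_v\rangle$.

\section{Motivation and Related Work}\label{sec:related}

\subsection{Norms of Free Operators}

For adjacency operators, $\rho_r(A_\T)$ is the threshold in the definition of a Ramanujan graph. On the $d$-regular tree it equals $2\sqrt{d-1}$, by Kesten \cite{Kes}. Akemann and Ostrand \cite{AO} computed the norm of a weighted sum of free group generators. Shorter proofs of their formula were given by Woess \cite{Woe}, using generating functions, and by Picardello and Pytlik \cite{PP}, using a weighted Cauchy--Schwarz inequality. Lehner \cite{Leh} then treated matrix coefficients. For the semicircular version of Lehner's formula, a simple proof of the upper bound appears in \cite{BKNPW} and a direct proof by Schur complements in \cite{Kat}.

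The proof of Theorem \ref{thm:main} in \cite{GVK} has three stages. First, a graph product and a free product of Hilbert bimodules are used to model $A_\T$ in $M_n(\C)\otimes C^*_{\mathrm{red}}(\mathbb Z_2*\dots*\mathbb Z_2)$. Second, Lehner's computation of an operator-valued $R$-transform and analytic continuation yield the equations of Aomoto \cite{Aom}, which bound $\rho_r(A_\T)$ from below. Third, Lehner's norm formula bounds it from above.

\subsection{Green Functions on Trees}

There is also an elementary route to Aomoto's equations. For each directed edge one restricts $A_\T$ to a half-tree and introduces its Green function, called an $m$-function. Schur complements relate these functions to the Green functions of $\T$ (see \cite[\S 6]{ABS} and \cite[\S 2]{BBGSS}), and the $m$-functions are then eliminated.

The closest work to ours is that of Watanabe \cite{Wat}, who follows this route for loopless graphs with nonzero weights. He writes the equations with one extra variable per edge, which is our $s_{uv}$ below. Working at the left edge, he shows that the Green functions give a positive solution at every energy below the spectrum \cite[Proposition 2.3]{Wat}. His Theorem 1(c), stated for cycle rank at least two, includes the converse: there is no positive solution above the left edge. For those graphs, the two statements together give Theorem \ref{thm:main} with the infimum restricted to $g_1=\dots=g_n$. Our comparison is with his proof of the first statement; we have not examined his proof of the converse.

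\paragraph{The Present Argument.} What we simplify is the lower bound on $\rho_r(A_\T)$. Lemma \ref{lem:cut} replaces the half-tree operators, their $m$-functions, the Schur complement relations and the elimination. It exhibits $s_{uv}$ as $a_{uv}^2$ times a principal minor of the resolvent, which gives the quadratic equation for $s_{uv}$ and the choice of root at once. Only one operator is ever inverted.

The ingredients are classical. The identity in Lemma \ref{lem:cut} can also be deduced from the $m$-function formulas, and commuting a resolvent with a cutoff is the device behind the geometric resolvent identity for Schr\"odinger operators. For the upper bound we direct the edges away from a root and apply AM--GM. This is the folklore proof of Kesten's upper bound, with weights in the spirit of \cite{PP}, and we claim no novelty for the idea. It applies to every $y$, whether or not the $g_i(y)$ agree.

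\section{Formula for the Spectral Radius}\label{sec:proof}

Write $A:=A_\T$. We begin with the identity behind the lower bound.

\begin{lemma}[Cutting an edge]\label{lem:cut}
Let $z\notin\Spec(A)$ and $R:=(z-A)^{-1}$. For every edge $uv$ of $\T$,
\[
R_{uv}=a_{uv}\big(R_{uu}R_{vv}-R_{uv}^2\big).
\]
\end{lemma}

\begin{proof}
Deleting the edge $uv$ splits $\T$ into two components. Let $P$ be multiplication by the indicator of the one containing $u$. No other edge joins the components, so
\[
(z-A)P-P(z-A)=PA-AP=a_{uv}(\delta_u\delta_v^*-\delta_v\delta_u^*).
\]
Multiplying by $R$ on the left and on the right gives
\begin{equation}\label{eq:comm}
PR-RP=R(PA-AP)R.
\end{equation}
The $(u,v)$ entry of the left side is $R_{uv}$, and that of the right side is $a_{uv}(R_{uu}R_{vv}-R_{uv}R_{uv})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $y\in(0,\infty)^n$, set $y_u:=y_{\Xi(u)}$ for $u\in V(\T)$. For each edge $uv$, let $s_{uv}=s_{vu}$ be the unique nonnegative solution of
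\begin{equation}\label{eq:s}
s_{uv}(1+s_{uv})=a_{uv}^2\,y_uy_v.
\end{equation}
Then $(1+4a_{uv}^2y_uy_v)^{1/2}=1+2s_{uv}$, so by local bijectivity (\ref{eq:g}) becomes
\begin{equation}\label{eq:gs}
g_{\Xi(u)}(y)=b_u+\frac{1}{y_u}\Big(1+\sum_{v\sim u}s_{uv}\Big).
\end{equation}

\medskip
\noindent\emph{Step 1: Every $y$ satisfies $\rho_r(A)\le\max_i g_i(y)$.} Choose a root of $\T$, and let $\xi$ be finitely supported. If $u$ is the parent of $v$, then (\ref{eq:s}) and AM--GM give
\begin{equation}\label{eq:amgm}
2\,|a_{uv}\,\xi(u)\,\xi(v)|\le\frac{s_{uv}}{y_u}\,|\xi(u)|^2+\frac{1+s_{uv}}{y_v}\,|\xi(v)|^2.
\end{equation}
Sum this over all edges. A vertex has at most one parent, so it collects the extra $1$ at most once. Hence, by (\ref{eq:gs}),
\[
\langle\xi,A\xi\rangle\le\sum_{u}g_{\Xi(u)}(y)\,|\xi(u)|^2\le\max_i g_i(y)\,\|\xi\|^2.
\]
Finitely supported vectors are dense, so the claim follows.

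\medskip
\noindent\emph{Step 2: For every $t>\rho_r(A)$ there is a $y$ with $g_1(y)=\dots=g_n(y)=t$.} The operator $R:=(t-A)^{-1}$ is positive definite and has real entries. By periodicity $R_{uu}$ depends only on $\Xi(u)$, so $y_u:=R_{uu}$ defines a point $y\in(0,\infty)^n$. By Lemma \ref{lem:cut}, the number $x:=a_{uv}R_{uv}$ satisfies
\[
x=a_{uv}^2\big(R_{uu}R_{vv}-R_{uv}^2\big)=a_{uv}^2\,y_uy_v-x^2.
\]
The expression in parentheses is a principal minor of $R$, so $x\ge0$. Thus $x$ is the nonnegative solution of (\ref{eq:s}), that is, $a_{uv}R_{uv}=s_{uv}$. The $(u,u)$ entry of $R(t-A)=I$ now reads
\[
(t-b_u)\,y_u-\sum_{v\sim u}s_{uv}=1,
\]
which by (\ref{eq:gs}) says that $g_{\Xi(u)}(y)=t$.

\medskip
By Step 1, both infima in the theorem are at least $\rho_r(A)$. Letting $t\downarrow\rho_r(A)$ in Step 2 shows that both are at most $\rho_r(A)$.
\end{proof}

\begin{remark}[Arbitrary trees]
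Periodicity served only to make $y$ constant on fibers. For a bounded Jacobi matrix on any locally finite tree, the same proof shows that $\rho_r$ is the infimum, over all positive functions $y$ on the vertices, of the supremum over $u$ of the right side of (\ref{eq:gs}).
\end{remark}

\section{Further Applications of the Method}\label{sec:more}

We now show that the two results from which Theorem \ref{thm:main} was first deduced follow from the same computation.

\subsection{Aomoto's Equations}

For $z\notin\Spec(A)$, let $R(z):=(z-A)^{-1}$ and $w_i(z):=R(z)_{uu}$, where $u$ is any vertex over $i$.

\begin{corollary}[Aomoto \cite{Aom}]
Suppose that $|z|$ is large, or that $z$ is real and outside the convex hull of $\Spec(A)$. Then for every $i\in[n]$, with principal square roots,
\[
2(z-b_i)\,w_i(z)=2-\deg(i)+\sum_{f\in\sigma(i)}\big(1+4a_f^2\,w_{\sigma(f)}(z)\,w_{\tau(f)}(z)\big)^{1/2}.
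\]
\end{corollary}

\begin{proof}
Put $q_{uv}:=1+2a_{uv}R(z)_{uv}$. Lemma \ref{lem:cut} and the diagonal of $R(z)(z-A)=I$ give
\begin{equation}\label{eq:q}
q_{uv}^2=1+4a_{uv}^2R(z)_{uu}R(z)_{vv},\qquad 2(z-b_u)R(z)_{uu}=2+\sum_{v\sim u}(q_{uv}-1).
\end{equation}
It remains to check that $\operatorname{Re}q_{uv}>0$. For large $|z|$ this holds because $\|R(z)\|\to0$. For real $z$ outside the convex hull, $R(z)$ is positive or negative definite. Its $2\times2$ principal minors are then positive, and Lemma \ref{lem:cut} gives $q_{uv}\ge1$.
\end{proof}

\subsection{Lehner's Formula}

Let $\Gamma_m$ be the free product of $m$ copies of $\mathbb Z_2$, with identity $e$ and generators $h_1,\dots,h_m$. Given Hermitian $n\times n$ matrices $M_0,\dots,M_m$, define $X$ on $\ell^2(\Gamma_m;\C^n)$ by
\[
(X\xi)(u):=M_0\,\xi(u)+\sum_{i=1}^mM_i\,\xi(h_iu).
\]
For a positive definite $n\times n$ matrix $Y$, put
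\[
B_i:=Y^{1/2}M_iY^{1/2},\qquad S_i:=\tfrac12\big((I+4B_i^2)^{1/2}-I\big),\qquad \Phi(Y):=M_0+Y^{-1/2}\Big(I+\sum_{i=1}^mS_i\Big)Y^{-1/2}.
\]
Note that $S_i$ is the unique positive semidefinite solution of $S(I+S)=B_i^2$.

\begin{theorem}[Lehner \cite{Leh}]\label{thm:lehner}
We have $\rho_r(X)=\inf_{Y>0}\lambda_{\max}(\Phi(Y))$, and it suffices to take the infimum over those $Y$ for which $\Phi(Y)$ is a multiple of $I$.
\end{theorem}

\begin{proof}
The edges $\{u,h_iu\}$ form a tree on $\Gamma_m$, which we root at $e$. Given $Y>0$ and a finitely supported $\xi$, let $\eta(u):=Y^{-1/2}\xi(u)$. If $u$ is the parent of $v=h_iu$, then AM--GM in an eigenbasis of $B_i$ gives
\[
2\operatorname{Re}\langle\xi(u),M_i\xi(v)\rangle=2\operatorname{Re}\langle\eta(u),B_i\eta(v)\rangle\le\langle\eta(u),S_i\eta(u)\rangle+\langle\eta(v),(I+S_i)\eta(v)\rangle.
\]
Summing as we did with (\ref{eq:amgm}), we get $\langle\xi,X\xi\rangle\le\sum_u\langle\xi(u),\Phi(Y)\xi(u)\rangle$. Hence $\rho_r(X)\le\lambda_{\max}(\Phi(Y))$.

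Now let $t>\rho_r(X)$, and view $R:=(t-X)^{-1}$ as an array of $n\times n$ blocks. Since $R$ commutes with right translations, $Y:=R_{uu}>0$ does not depend on $u$, and $K_i:=R_{e,h_i}=R_{h_i,e}$ is Hermitian. Apply (\ref{eq:comm}) to $X$ and the edge $\{e,h_i\}$. Its $(e,e)$ and $(e,h_i)$ blocks are
\[
0=YM_iK_i-K_iM_iY,\qquad K_i=YM_iY-K_iM_iK_i.
\]
In terms of $C_i:=Y^{-1/2}K_iY^{-1/2}$, these say that $B_i$ commutes with $C_i$ and that $C_i=B_i(I-C_i^2)$. Positivity of $R$ gives $Y\pm K_i\ge0$, so $C_i^2\le I$. Therefore
\[
B_iC_i=B_i^2(I-C_i^2)=B_i^2-(B_iC_i)^2
\]
is positive semidefinite, and so it equals $S_i$. Finally, the $(e,e)$ block of $(t-X)R=I$, multiplied on the right by $Y^{-1}$, is
\[
tI=M_0+Y^{-1}+\sum_{i=1}^mM_iK_iY^{-1}.
\]
Since $M_iK_iY^{-1}=Y^{-1/2}B_iC_iY^{-1/2}$, the right side is $\Phi(Y)$. Letting $t\downarrow\rho_r(X)$ completes the proof.
\end{proof}

\begin{remark}[The norm]
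Suppose that $M_0\ge0$. Multiplication by $(-1)^{|u|}$, where $|u|$ is word length, conjugates $X$ to $2M_0-X\ge-X$, so $\|X\|=\rho_r(X)$. Also $\Phi(Y)>0$, so $\|\Phi(Y)\|=\lambda_{\max}(\Phi(Y))$. The substitution $Z=(2Y)^{-1}$ then turns Theorem \ref{thm:lehner} into the statement quoted in \cite[\S 6.2]{GVK}.
\end{remark}

\section{Future Research}\label{sec:future}

The identities (\ref{eq:q}) hold on the whole resolvent set, including the interior gaps of $\Spec(A_\T)$. There the resolvent is indefinite, so our argument no longer determines the signs of the $q_{uv}$, and we know of no substitute for Step 1.

\begin{problem}
Is there a variational description of the endpoints of the interior gaps, in terms of the functions $g_i$ with suitable signs on the variables and the radicals?
\end{problem}

\begin{thebibliography}{BKNPW26}

\bibitem[AO76]{AO} C.~A. Akemann and P.~A. Ostrand. Computing norms in group $C^*$-algebras. \emph{Amer. J. Math.}, 98:1015--1047, 1976.

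\bibitem[Aom88]{Aom} K. Aomoto. Algebraic equations for Green kernel on a tree. \emph{Proc. Japan Acad. Ser. A Math. Sci.}, 64:123--125, 1988.

\bibitem[ABS20]{ABS} N. Avni, J. Breuer, and B. Simon. Periodic Jacobi matrices on trees. \emph{Adv. Math.}, article 107241, 2020. arXiv:1911.02612.

\bibitem[BKNPW26]{BKNPW} A.~S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.

\bibitem[BBGSS23]{BBGSS} J. Banks, J. Breuer, J. Garza-Vargas, E. Seelig, and B. Simon. A useful formula for periodic Jacobi matrices on trees. arXiv:2309.00437, 2023.

\bibitem[GVK19]{GVK} J. Garza-Vargas and A. Kulkarni. Spectra of infinite graphs via freeness with amalgamation. arXiv:1912.10137, 2019.

\bibitem[Kat26]{Kat} T. Kathuria. A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture. arXiv:2609.18913, 2026.

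\bibitem[Kes59]{Kes} H. Kesten. Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.}, 92:336--354, 1959.

\bibitem[Leh99]{Leh} F. Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.}, 121:453--486, 1999.

\bibitem[PP88]{PP} M.~A. Picardello and T. Pytlik. Norms of free operators. \emph{Proc. Amer. Math. Soc.}, 104:257--261, 1988.

\bibitem[Wat26]{Wat} Y. Watanabe. Gaussian belief propagation and periodic Jacobi matrices on trees: spectral curve, antibound poles, and fixed points. arXiv:2611.29381, 2026.

\bibitem[Woe86]{Woe} W. Woess. A short computation of the norms of free convolution operators. \emph{Proc. Amer. Math. Soc.}, 96:167--170, 1986.

\end{thebibliography}

\end{document}
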